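# Submanifolds with flat normal bundle: global representation and C¹-density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferapontov represented surfaces with flat normal bundle, locally and near generic points, by solutions of a linear system. Dajczer, Florit and Tojeiro extended the local representation to all dimensions. We prove that, when the normal holonomy is trivial, the representation is global. It holds off a discrete set of poles, which we count, and it holds everywhere after adding one row to the linear system. We then prove that the submanifolds it produces are dense: every closed submanifold with topologically trivial normal bundle, of any dimension and codimension, is a C¹-limit of smooth submanifolds with a global parallel normal frame.

## 1. Known results and new results

Manifolds are connected and have no boundary. Maps are smooth unless stated otherwise.

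Let $f:M^n\to S^{n+m-1}$, $m\ge2$, be an immersion. A *parallel frame* along $f$ is an $(n+m)\times m$ matrix function $W$ with first column $f$ such that
$$W^tW=I,\qquad W^t\,dW=0. \tag{1}$$
The other columns are then parallel orthonormal normal fields. Such a frame exists locally exactly when the normal bundle is flat. It exists globally exactly when the normal holonomy is trivial.

We write Ferapontov's linear system without coordinates. At each $p\in M$ choose a basis $e_1,\dots,e_n$ of $T_pM$ and orthonormal vectors $X_1,\dots,X_n\in\mathbb R^l$. No continuity in $p$ is required, which allows for umbilics. The system for $u:M\to\mathbb R^l$ is
$$du(e_i)\in\mathbb R X_i,\qquad i=1,\dots,n. \tag{2}$$
For $n=l=2$, $u=(\kappa,s)$, $(e_1,e_2)=(\partial_x,\partial_y)$, $X_1=(\sin\varphi,\cos\varphi)$ and $X_2=(-\cos\varphi,\sin\varphi)$, this is his system $\kappa_x=\tan\varphi\,s_x$, $\kappa_y=-\cot\varphi\,s_y$.

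Let $U$ be an $l\times m$ matrix whose columns solve one system (2). Then $U^tdU$ is closed. We call $(U,V)$ a *Ferapontov pair with $l$ rows* if
$$dV=U^tdU,\qquad V+V^t=U^tU+I. \tag{3}$$
The matrix $V$ is invertible because its symmetric part is positive definite. Put
$$\mathcal F(U,V)=\begin{pmatrix}UV^{-1}\\ V^{-1}-I\end{pmatrix}.$$

### Previous results

- Ferapontov [F, Theorem 1] proved, for $n=l=2$, that $\mathcal F(U,V)$ satisfies (1). He also proved that every surface with flat normal bundle arises in this way near a point where the curvature lines form a coordinate net.
- Dajczer, Florit and Tojeiro [DFT, Theorem 1] proved that every Euclidean submanifold with flat normal bundle is locally given by an analogous formula, in terms of functions with commuting Hessians. They need no principal coordinates, and they deduce the spherical case.
- Burstall, Hertrich-Jeromin and Lara Miro [BHL] gave a geometric derivation of these local "Ribaucour coordinates", and a discrete version.

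To my knowledge [DFT] is the strongest previous result. These theorems are local. They do not say whether one set of data describes a whole submanifold, or which shapes and isotopy classes occur. We address both questions.

### New results

For closed $M$, let $\mathcal T(f)$ be the Chern–Lashof total absolute curvature of $f$ in $\mathbb R^{n+m}$. It is the integral of $|\det A_\xi|$ over the unit normal bundle, divided by $\operatorname{vol}S^{n+m-1}$, where $A_\xi$ is the shape operator.

**Theorem A (global representation).** *Let $W$ be a parallel frame along an immersion $f:M^n\to S^{n+m-1}$.*

1. *For almost every $g\in O(n+m+1)$ there is a Ferapontov pair with $n+1$ rows, defined on all of $M$, such that $g\binom{0}{W}=\mathcal F(U,V)$.*
2. *For almost every $g\in O(n+m)$ we have $gW=\mathcal F(U,V)$, for a pair with $n$ rows, on the complement of a closed discrete set $\Pi_g$ of poles. The pair does not extend to any pole.*
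3. *If $M$ is closed, then $\#\Pi_g\ge\frac12|\chi(M)|$ for almost every $g$, and the Haar mean of $\#\Pi_g$ is exactly $\frac12\mathcal T(f)$.*
4. *If $M$ is not parallelizable, no $gW$ is represented on all of $M$ by a pair with $n$ rows. Thus $n+1$ is optimal in part 1.*

If the normal bundle is flat but has holonomy, parts 1 and 2 apply on the holonomy cover.

The main new result is the following.

**Theorem B (density).** *Let $f:M^n\to\mathbb R^{n+k}$ be an immersion of a closed manifold. Suppose its normal bundle is an orthogonal sum of line bundles $L_1,\dots,L_k$. No assumption is made on the normal connection.*

*Then $f$ is a $C^1$-limit of smooth immersions $\tilde f$ with flat normal bundle. The normal bundle of $\tilde f$ is an orthogonal sum of parallel line bundles, which converge uniformly to the $L_\alpha$. In particular, any global orthonormal normal frame of $f$ is a uniform limit of parallel orthonormal normal frames of such immersions $\tilde f$.*

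Flatness of the normal bundle consists of $\binom n2\binom k2$ equations on $k$ functions, so it is in general heavily overdetermined. The approximating immersions nevertheless solve it exactly and are $C^\infty$. One cannot replace $C^1$ by $C^2$, since commutativity of the shape operators passes to $C^2$-limits.

**Corollary C.** *Let $M^n$ be closed.*

1. *Every immersion $M\to S^{n+m-1}$ with trivial normal bundle is a $C^1$-limit of immersions that are each given on all of $M$ by one Ferapontov pair, as in Theorem A(1).*
2. *An immersion of a surface in $\mathbb R^{2+k}$ is a $C^1$-limit of immersions with flat normal bundle if and only if $k\neq2$ or its normal Euler number is zero.*
3. *If $M$ is simply connected, an immersion $M\to\mathbb R^{n+k}$ is such a limit if and only if its normal bundle is trivial.*
4. *If $M$ is orientable, every embedding $M\to\mathbb R^{n+2}$ is isotopic, by a $C^1$-small isotopy, to one with flat normal bundle. This includes all knotted spheres of codimension two.*

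I do not know whether Theorem B holds for every normal bundle that admits a flat metric connection. Parts 2 and 3 settle this for surfaces and for simply connected manifolds.

## 2. Proof of Theorem A

The algebra in this section comes from [F] and [DFT]. The new point is that the formula fails only in codimension $l$.

### The algebra

For any matrix functions $U,V$ with $V$ invertible, $\hat W=\mathcal F(U,V)$ satisfies
$$\hat W^t\hat W-I=V^{-t}(U^tU+I-V-V^t)V^{-1}.$$
When this vanishes, we also have
$$\hat W^td\hat W=V^{-t}(U^tdU-dV)V^{-1}.$$
So (1) for $\hat W$ is equivalent to (3). When (3) holds,
$$d\hat W=R\,dU\,V^{-1},\qquad R=\begin{pmatrix}I-UV^{-1}U^t\\-V^{-1}U^t\end{pmatrix},\qquad R^tR=I. \tag{4}$$

Let $W_l=W$ if $l=n$, and $W_l=\binom0W$ if $l=n+1$. For $g\in O(l+m)$ write $gW_l=\binom{W'}{W''}$, with $W''$ of size $m\times m$. Define
$$\Pi_g=\{p:\det(I+W''(p))=0\}.$$
The equation $gW_l=\mathcal F(U,V)$ has no solution at points of $\Pi_g$. Elsewhere it has the unique solution $V=(I+W'')^{-1}$, $U=W'V$, and this solution satisfies (3).

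We check (2). The shape operators of $f$ commute, so at each point they have a common orthonormal eigenbasis $e_i$. Hence $d(gW_l)(e_i)=Y_ic_i$, where the $Y_i$ are orthonormal columns and each $c_i$ is a row with first entry $1$. By (4), $Y_i$ lies in the image of $R$. Therefore the vectors $X_i=R^tY_i$ are orthonormal, and $dU(e_i)=X_ic_iV$. Thus $(U,V)$ is a Ferapontov pair on $M\setminus\Pi_g$.

If $l=n$, the columns of $R$ form a smooth frame of $g\,df(TM)$ off $\Pi_g$. This proves part 4.

### The poles

On $Y=M\times S^{m-1}$ define two maps to $S^{l+m-1}$:
$$\Gamma(p,v)=W_l(p)v,\qquad \Gamma_0(p,v)=(0,-v).$$
Since $|gW_lv|=1$, the equation $W''v=-v$ forces $W'v=0$. Hence $p\in\Pi_g$ if and only if $g\Gamma(p,v)=\Gamma_0(p,v)$ for some $v$.

The orthogonal group is transitive on the sphere. Therefore
$$\Sigma=\{(g,y)\in O(l+m)\times Y:\ g\Gamma(y)=\Gamma_0(y)\}$$
is a manifold of dimension $\dim O(l+m)+n-l$.

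For $l=n+1$, its projection to the group has measure zero. This proves part 1.

For $l=n$, almost every $g$ is a regular value of the projection, by Sard's theorem. The coincidences of $g\Gamma$ and $\Gamma_0$ are then nondegenerate, so they form a closed discrete subset of $Y$. Since $S^{m-1}$ is compact, $\Pi_g$ is closed and discrete. This proves part 2.

### Counting the poles

Let $M$ be closed and $l=n$. At a coincidence $y=(p,v)$, consider
$$d\Gamma-g^{-1}d\Gamma_0:\ T_pM\oplus v^\perp\longrightarrow df(T_pM)\oplus W(v^\perp).$$
This map is block triangular. Its diagonal blocks are $-A_{Wv}$ and $I+K$, where
$$Kv'=W^tg^{-1}(0,v'),\qquad v'\in v^\perp.$$
Since $\|K\|\le1$, we have $\det(I+K)\ge0$.

At a nondegenerate coincidence, $\ker(I+W''(p))=\mathbb Rv$. Indeed, a kernel vector orthogonal to $v$ would be killed by $I+K$. So for regular $g$ there are exactly $2\,\#\Pi_g$ coincidences.

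The coarea formula on $\Sigma$ (the Kac–Rice formula) gives
$$2\int\#\Pi_g\,dg=\frac1{\operatorname{vol}S^{n+m-1}}\int_Y|\det A_{Wv}|\;\mathbb E_y[\det(I+K)]\,dy.$$
Here $\mathbb E_y$ is the invariant average over $\{g:g\Gamma(y)=\Gamma_0(y)\}$.

Fix an orthonormal basis $v_j$ of $v^\perp$. Composing $g$ on the left with the reflection along $(0,v_j)$ preserves this average and changes the sign of the $j$-th column of $K$. By multilinearity of the determinant, $\mathbb E_y[\det(I+K)]=1$. So the right side equals $\mathcal T(f)$.

Finally, $Y$ is closed and orientable, and $\Gamma_0$ is null-homotopic because it is not surjective. The algebraic number of coincidences is therefore $\pm\deg\Gamma$. This equals $\pm\chi(M)$, as one sees by counting with signs the critical points of a Morse height function. This proves part 3. ∎

## 3. Proof of Theorem B

We construct $\tilde f(M)$ as the zero set of $k$ functions that, near each zero, depend on mutually orthogonal groups of Euclidean variables. Such a zero set is locally a product of hypersurfaces, so its normal bundle is flat.

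We first find piecewise linear (PL) functions with this property, and then mollify them. The use of small corrugations is in the spirit of Nash [N] and Gromov [G], but the construction has finitely many steps and uses no h-principle theorem.

Constants $C$ and $O(\cdot)$ depend only on $n$ and $k$.

### 3.1. A polyhedral gauge

**Lemma 1.** *Let $\mathcal L$ be a finite family of linear subspaces of a Euclidean space. There is a finite set $\Omega$ such that $\rho(x)=\max_{w\in\Omega}\langle w,x\rangle$ has these properties:*

- *$|x|\le\rho(x)\le2|x|$ for all $x$;*
- *if $L\in\mathcal L$ and $0\ne x\in L$, then every $w\in\Omega$ attaining the maximum at $x$ lies in $L$.*

*Proof.* Enlarge $\mathcal L$ so that it contains the whole space and is closed under intersection. Starting with $\rho_0=0$, we construct functions $\rho_j$ with $\rho_j>1$ on the unit vectors of all members of dimension at most $j$.

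Let $L,L'\in\mathcal L$ with $\dim L'=j$ and $L'\not\subset L$. For every unit vector $x\in L$,
$$|\operatorname{proj}_{L'}x|<\max(1,\rho_{j-1}(x)).$$
Indeed, either $x\notin L'$, or $x$ lies in $L\cap L'$, which has dimension less than $j$. By compactness there is $c_j\in(1,2]$ such that all these inequalities remain true when the left side is multiplied by $c_j$.

In each $L'$ of dimension $j$, choose finitely many vectors $w$ of length $c_j$ such that $\max_w\langle w,x\rangle>1$ on the unit sphere of $L'$. Let $\rho_j$ be the maximum of $\rho_{j-1}$ and these linear functions.

Let $\Omega$ consist of all the chosen vectors. The final function $\rho$ satisfies $1<\rho\le2$ on the unit sphere. A vector chosen for $L'$ cannot attain the maximum at a unit vector of $L$ unless $L'\subset L$. ∎

### 3.2. Systems of PL functions

Let $X$ be the closed normal disc bundle of $f$ of small radius $r$. The map $(p,\xi)\mapsto f(p)+\xi$ is a local diffeomorphism near $X$. We use it to pull back the Euclidean structure.

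Let $N_\alpha$ be a local unit section of $L_\alpha$, extended to be constant on fibres. Put $s_\alpha(p,\xi)=\langle\xi,N_\alpha(p)\rangle$.

The "functions" $s_\alpha$ and $t_\alpha$ are sections of the pullback of $L_\alpha$. They are ordinary functions once a local sign of $N_\alpha$ is chosen, and they change sign with $N_\alpha$. All conditions imposed on them are independent of these signs. Each modification is made inside a small ball, on which we fix the signs arbitrarily.

For a PL function $t$, let $G_t(x)$ be the finite set of its gradients on the full-dimensional cells containing $x$. Put $E_t(x)=\operatorname{span}G_t(x)$. We use three elementary facts.

- Near $x$, the function $t$ is invariant under translations orthogonal to $E_t(x)$.
- For a maximum or minimum of PL functions, $G(x)$ is contained in the union of the sets $G(x)$ of those functions that attain it at $x$.
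- If $t$ is affine on the simplices of a triangulation, then $G_t$ is constant on each open simplex, and $G_t(\sigma)\subset G_t(\tau)$ when $\tau$ is a face of $\sigma$. If $t$ vanishes on $\sigma$, then $E_t(\sigma)$ is orthogonal to the direction space $T\sigma$.

We write $G_\alpha,E_\alpha$ for $G_{t_\alpha},E_{t_\alpha}$.

An *$\varepsilon$-system* is a $k$-tuple $t=(t_1,\dots,t_k)$ of PL functions on a neighbourhood of $X$ such that
$$|a-N_\alpha(x)|\le\varepsilon\quad\text{for }x\in X,\ a\in G_\alpha(x),\qquad\text{and}\qquad |t-s|\le r/2\quad\text{on }\partial X. \tag{5}$$
Its zero set $Z\subset X$ is a compact polyhedron in the interior of $X$. For small $\varepsilon$, the $k$ gradients on each cell are independent, so $\dim Z\le n$.

For every $\varepsilon>0$, an $\varepsilon$-system exists for all sufficiently small $r$. Indeed, $\nabla s_\alpha=N_\alpha$ along the zero section, so it suffices to interpolate $s$ linearly on the pullback of a fine standard triangulation of $\mathbb R^{n+k}$.

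Given an $\varepsilon$-system, call $x\in Z$ *$\alpha$-good* if
$$E_\alpha(x)\perp E_\beta(x)\qquad\text{for }\beta<\alpha, \tag{6}$$
$$|\langle v,N_\gamma(x)\rangle|\le\varepsilon|v|\qquad\text{for }v\in E_\alpha(x),\ \gamma>\alpha. \tag{7}$$
Condition (6) is the goal. Condition (7) keeps room for the later functions. It does not follow from (5), because a difference of nearby gradients can point in any direction.

The system has *property $(\alpha,d)$* if both of the following hold:

- all points of $Z$ are $\beta$-good for every $\beta<\alpha$;
- all points of $Z$ outside a compact polyhedron $B\subset Z$ of dimension at most $d$ are $\alpha$-good.

For $d=-1$ this means that $B$ is empty.

### 3.3. The inductive step

**Proposition 2.** *There are $\varepsilon_0,C>0$, depending only on $n$ and $k$, with the following property. If $\varepsilon<\varepsilon_0$ and $X$ carries an $\varepsilon$-system with property $(\alpha,d)$, $d\ge0$, then $X$ carries a $C\sqrt\varepsilon$-system with property $(\alpha,d-1)$.*

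*Proof.* Put $\eta=\sqrt\varepsilon$. Triangulate a compact neighbourhood of $Z$ in the interior of $X$ by Euclidean simplices, so that all $t_\beta$ are affine on simplices and $Z$ and $B$ are subcomplexes. To do this, cut the pullback of a fine cubical grid by finitely many hyperplanes and subdivide barycentrically.

Take the triangulation so fine that the star of each simplex of $Z$ lies in a Euclidean ball in $X$ on which every $N_\beta$ varies by at most $\varepsilon$. We change only $t_\alpha$, in a thin spindle around each $d$-simplex $\tau$ of $B$.

**Step 1: coordinates at $\tau$.** Put the origin at an interior point of $\tau$. Write $x=y+z$ with $y\in T\tau$ and $z\perp T\tau$.

Extend the $t_\beta$ from the star of $\tau$ to positively homogeneous PL functions on $\mathbb R^{n+k}$. The extension of $t_\beta$ vanishes on $T\tau$, and its gradients lie in $G_\beta(\tau)$.

By (6), the sum
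$$H=T\tau\oplus E_1(\tau)\oplus\dots\oplus E_{\alpha-1}(\tau)$$
is orthogonal. By (5) and (7), each $N_\gamma(0)$ with $\gamma\ge\alpha$ has projection of length at most $\varepsilon$ on each summand. Projecting these vectors to $H^\perp$ and orthonormalizing gives orthonormal vectors
$$q_\alpha,\dots,q_k\in H^\perp,\qquad q_\gamma=N_\gamma(0)+O(\varepsilon).$$
Let $Q$ be their span, and let $P$ be the orthogonal projection onto $(T\tau\oplus Q)^\perp$.

The functions $t_\beta$ with $\beta<\alpha$ are invariant under translation by $Q$. For $\gamma\ge\alpha$, all gradients of $t_\gamma$ are $q_\gamma+O(\varepsilon)$. Hence
$$t_\gamma(x)=\langle q_\gamma,x\rangle+O(\varepsilon|z|)\qquad(\gamma\ge\alpha). \tag{8}$$
For the same reason, for every simplex $\sigma$ with $\tau\subset\sigma\subset Z$,
$$|\operatorname{proj}_Qw|=O(\varepsilon|w|)\qquad(w\in T\sigma). \tag{9}$$

**Step 2: the modification.** Let $\rho$ be given by Lemma 1 for the subspaces $P(T\sigma)$, where $\tau\subset\sigma\subset Z$.

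If $d\ge1$, let $\lambda(y)$ be the minimum of the inward signed distances from $y$ to the hyperplanes in $T\tau$ that bound $\tau$. If $d=0$, put $\lambda=1$. For small $\delta\in(0,1)$ define the PL functions
$$
\begin{aligned}
b(x)&=\delta\lambda(y),\\
h(x)&=\max\Big\{\rho(Px),\ \max_{\gamma\ge\alpha}|\langle q_\gamma,x\rangle|,\ \tfrac12b(x)\Big\},\\
\theta(x)&=\langle q_\alpha,x\rangle+\eta\,\big(h(x)-b(x)\big).
\end{aligned}
$$
We have $|z|=O(h)$, so (8) gives
$$\theta-t_\alpha=\eta(h-b)+O(\eta^2h). \tag{10}$$

Define the *spindle* $S_\tau=\{h\le2b\}$. On it, $y\in\tau$ and $|z|=O(\delta\lambda(y))$. It is a compact convex polytope containing $\tau$, and $b>0$ on $S_\tau\setminus\partial\tau$.

For small $\delta$, the set $S_\tau\setminus\partial\tau$ lies in the open star of $\tau$ and misses all other spindles. To see this, use the barycentric coordinates of the triangulation. At $y\in\tau$, those belonging to vertices of $\tau$ are at least a fixed positive multiple of $\lambda(y)$, and the others vanish. Passing from $y$ to $x\in S_\tau$ changes each by at most a fixed multiple of $\delta\lambda(y)$. So at $x\in S_\tau\setminus\partial\tau$, the $d+1$ coordinates belonging to $\tau$ are positive and strictly larger than all the others. This gives both claims. The choice of $\delta$ depends on the triangulation, but none of the $O(\cdot)$ constants does.

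Define
$$t'_\alpha=\min(t_\alpha,\theta)\quad\text{on each }S_\tau,\qquad t'_\alpha=t_\alpha\quad\text{elsewhere},$$
and $t'_\beta=t_\beta$ for $\beta\ne\alpha$. By (10), $\theta\ge t_\alpha$ wherever $h\ge2b$. So $t'_\alpha$ is continuous and PL, and it equals $\min(t_\alpha,\theta)$ near every point of $S_\tau\setminus\partial\tau$.

Every gradient of $\theta$ is $q_\alpha+O(\eta)$, and nothing has changed near $\partial X$. Thus $t'$ is a $C\eta$-system. Denote its zero set by $Z'$ and its gradient spans by $E'_\beta$. Note also that
$$\theta=-\eta b/2<0=t_\alpha\quad\text{on the open simplex }\tau. \tag{11}$$

Let $B'$ be the $(d-1)$-skeleton of $B$. The values of $t$ are unchanged on $B'$, so $B'\subset Z'$. We verify property $(\alpha,d-1)$ with exceptional set $B'$.

**Step 3: the easy cases.** Let $x\in Z'$ and $\beta<\alpha$. If $x\in Z$, it is still $\beta$-good. Otherwise $x$ lies in the open star of some $\tau$, so $E_j(x)\subset E_j(\tau)$ for all $j<\alpha$. Hence $x$ is $\beta$-good with constant $2\varepsilon$.

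It remains to show that each $x\in Z'\setminus B'$ is $\alpha$-good. Suppose that $x$ lies in no spindle, or that it lies in a spindle and $\theta(x)>t_\alpha(x)$. Then $t'=t$ near $x$, and $x\notin B$ by (11). So $x$ is $\alpha$-good.

We may therefore assume
$$x\in S_\tau\setminus\partial\tau,\qquad 0=\theta(x)\le t_\alpha(x),\qquad t_\beta(x)=0\quad(\beta\ne\alpha).$$

**Step 4: exact orthogonality.** At $x$ we have $b/2\le h\le2b$, so $\theta(x)=0$ gives $|\langle q_\alpha,x\rangle|\le\eta b$. For $\gamma>\alpha$, (8) gives $\langle q_\gamma,x\rangle=O(\varepsilon b)$. All these numbers are smaller than $b/2$ in absolute value. Hence
$$h=\max(\rho\circ P,\ b/2)\quad\text{near }x. \tag{12}$$

The map
$$q\longmapsto q-\sum_{\gamma\ge\alpha}t_\gamma(x+q)\,q_\gamma$$
is a contraction of $Q$. So there is a unique $x_0\in x+Q$ at which $t_\alpha,\dots,t_k$ vanish. The remaining $t_\beta$ vanish at $x_0$ by $Q$-invariance. By homogeneity, $x_0$ lies in the relative interior of the cone over a simplex $\sigma$ with $\tau\subset\sigma\subset Z$.

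For $\beta<\alpha$, $Q$-invariance gives $E_\beta(x)=E_\beta(x_0)=E_\beta(\sigma)$. Therefore
$$E_\beta(x)\perp T\sigma+Q\qquad(\beta<\alpha). \tag{13}$$

Also $Px=Px_0\in P(T\sigma)$. If $\rho(Px)$ attains the maximum in (12), then $Px\neq0$, and Lemma 1 applies. Consequently every element of $G_\theta(x)$ has the form
$$q_\alpha+\eta(w_1+w_2),\qquad w_1\in P(T\sigma),\quad w_2\in T\tau. \tag{14}$$
Since $T\tau\subset T\sigma$, these vectors lie in $T\sigma+Q$. By (13), they are orthogonal to $E_\beta(x)$ for $\beta<\alpha$. They are also orthogonal to $q_\gamma$ for $\gamma>\alpha$.

If $t_\alpha(x)>0$, then $E'_\alpha(x)=E_\theta(x)$. So (6) holds, and (7) holds with constant $O(\varepsilon)$.

**Step 5: points where the two functions meet.** Finally suppose $t_\alpha(x)=\theta(x)=0$. Then $x=x_0$ lies in the open simplex $\sigma$. By (11), $\sigma\ne\tau$. Hence $\dim\sigma>d$, and $x$ is $\alpha$-good for the old system. Since
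$$E'_\alpha(x)\subset E_\alpha(x)+E_\theta(x),$$
condition (6) follows from Step 4.

For (7) we must control cancellation between the two summands. By (10), $h=b+O(\eta b)>b/2$ at $x$. So $h=\rho\circ P$ near $x$, and each $w_1$ in (14) is a maximizer for $\rho$ at $Px$. Put $u=Px/\rho(Px)$. Then
$$|u|\le1,\qquad\langle u,w_1\rangle=1,\qquad\langle u,w_2\rangle=0.$$

Let $\pi$ be the orthogonal projection onto $Q^\perp$, so that $P(T\sigma)\oplus T\tau=\pi(T\sigma)$. Taking linear combinations in (14), we find that every $v\in E'_\alpha(x)$ can be written as
$$v=e_0+\langle u,\pi w\rangle q_\alpha+\eta\,\pi w,\qquad e_0\in E_\alpha(x),\quad w\in T\sigma.$$
Choose $a\in G_\alpha(x)$ and put $e=e_0+\langle u,\pi w\rangle a\in E_\alpha(x)$. From $a=q_\alpha+O(\varepsilon)$ and (9),
$$v=e+\eta w+O(\eta^2|w|).$$

Now $e\perp w$, because $t_\alpha$ vanishes on $\sigma$. For small $\eta$ it follows that $|e|+\eta|w|\le2|v|$. For $\gamma>\alpha$, the old condition (7) and (9) then give
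$$\langle v,N_\gamma(x)\rangle=O(\varepsilon|e|+\varepsilon|w|)=O(\eta|v|).$$
This is (7) with constant $C\eta$. ∎

### 3.4. Smoothing

Every system has property $(1,n)$. For $\alpha<k$, property $(\alpha,-1)$ implies property $(\alpha+1,n)$, with $B=Z$. So $k(n+1)$ applications of Proposition 2 lead to property $(k,-1)$.

The final constant tends to zero with the initial one. Thus, for arbitrarily small $\varepsilon$ and $r$, there is an $\varepsilon$-system such that
$$E_1(x),\dots,E_k(x)\ \text{ are mutually orthogonal for every }x\in Z.$$

Cover $Z$ by finitely many open balls $D_i$, with centres $x_i\in Z$, such that all gradients of $t_\alpha$ on the doubled ball lie in $E_\alpha(x_i)$. Let $\tilde t$ be the convolution of $t$ with a nonnegative radial mollifier in the Euclidean structure. If its radius is small enough, then:

- all zeros of $\tilde t$ in $X$ lie in $\bigcup D_i$;
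- $\nabla\tilde t_\alpha\in E_\alpha(x_i)$ on $D_i$;
- $|\nabla\tilde t_\alpha-N_\alpha|\le2\varepsilon$ on $X$, and $|\tilde t-s|\le2r/3$ on $\partial X$.

On each fibre of $X$, use the coordinates $s$. The map $s\mapsto s-\tilde t$ has Lipschitz constant $O(\varepsilon)$ and norm at most $2r/3+O(\varepsilon r)<r$. It therefore has exactly one fixed point.

By the implicit function theorem, the zero set of $\tilde t$ is the graph of a smooth normal field $\sum\zeta_\alpha N_\alpha$ of length less than $r$. Put
$$\tilde f=f+\sum_\alpha\zeta_\alpha N_\alpha.$$
The equations $\langle d\tilde f,\nabla\tilde t_\alpha\rangle=0$ give $|d\zeta|\le C_f(\varepsilon+r)$, where $C_f$ depends only on $f$ and the $L_\alpha$. Hence $\tilde f\to f$ in $C^1$ as $\varepsilon,r\to0$.

The fields $\tilde N_\alpha=\nabla\tilde t_\alpha/|\nabla\tilde t_\alpha|$ are unit normals of $\tilde f$, and $\tilde N_\alpha=N_\alpha+O(\varepsilon)$. On $D_i$, both $\tilde N_\alpha$ and its derivatives lie in the fixed subspace $E_\alpha(x_i)$. These subspaces are mutually orthogonal, so
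$$\langle\tilde N_\alpha,\tilde N_\beta\rangle=\delta_{\alpha\beta},\qquad\langle d\tilde N_\alpha,\tilde N_\beta\rangle=0.$$
Thus the $\tilde N_\alpha$ form a parallel orthonormal normal frame. The lines they span are globally defined, and $\tilde N_\alpha$ itself is globally defined whenever $N_\alpha$ is. This proves Theorem B. ∎

## 4. Proof of Corollary C

Immersions that are $C^1$-close have isomorphic normal bundles. An immersion that is $C^1$-close to an embedding of a closed manifold is an embedding, and linear interpolation gives an isotopy between the two.

**1.** Project stereographically from a point outside the image, apply Theorem B to a global normal frame, and project back. The normal connection is conformally invariant, so the result has a parallel frame. Now apply Theorem A(1).

**2.** The case $k=1$ is trivial.

For $k=2$, the normal Euler number is $1/2\pi$ times the integral of the normal curvature, with twisted coefficients if $M$ is nonorientable. Its vanishing is therefore necessary. If it vanishes, the normal bundle has a nowhere zero section and splits into two line bundles, so Theorem B applies.

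For $k\ge3$, the only obstruction to $k-1$ independent sections of the normal bundle $\nu$ over a surface is $w_2(\nu)$ [MS, §12]. By the Whitney and Wu formulas, $w_2(\nu)=w_1(M)^2+w_2(M)=0$. So $\nu$ is a sum of line bundles, and Theorem B applies.

**3.** A flat bundle over a simply connected manifold is trivial, which gives necessity. Theorem B gives sufficiency.

**4.** The normal Euler class of a closed oriented embedded submanifold of Euclidean space vanishes [MS, §11]. An oriented plane bundle with zero Euler class is trivial, so Theorem B applies. ∎
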